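\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A smooth, non-analytic centre-stable manifold]{A Smooth, Non-Analytic Centre-Stable Manifold for the Cubic Schr\"odinger Equation in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focusing equation
\begin{equation}\label{NLS}
i\partial_t\psi+\Delta\psi+|\psi|^2\psi=0,\qquad x\in\R^3,
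\end{equation}
is critical in $\dot H^{1/2}$ and has an eight-parameter family of ground state solitons. A theorem of Beceanu asserts that the solutions which stay near this family form a real-analytic hypersurface, and that each splits into a soliton and free radiation.

We give a short construction of this hypersurface from an a priori estimate and the time-$T$ map of the flow. It is $C^\infty$, invariant and centre-stable, and its solutions scatter to solitons.

The theorem cannot be recovered as stated: we prove that the hypersurface is not real-analytic. We obtain its endpoint bounds near every moving soliton, but only in part near solitons at rest.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Let $\phi$ be the positive, radial, decaying solution of $-\Delta\phi+\phi=\phi^3$. For $p=(\alpha,v,y,\gamma)\in(0,\infty)\times\R^3\times\R^3\times\R$ put
$$
g_pf(x)=e^{i(\gamma+v\cdot(x-y))}\alpha f(\alpha(x-y)),\qquad w_p=g_p\phi .
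$$
The functions $w_p$ form the soliton manifold $\sol$. A path $\pi=(\alpha,v,D,\Gamma)$ defines a moving soliton $w_\pi(t)=w_{p(t)}$ through
\begin{equation}\label{path}
y(t)=2\int_0^tv\,ds+D(t),\qquad \gamma(t)=\int_0^t(\alpha^2+|v|^2)\,ds+\Gamma(t).
\end{equation}
It solves \eqref{NLS} when $\pi$ is constant.

We write $\|\cdot\|$ for the $\dot H^{1/2}$ norm, $d(f)$ for the distance from $f$ to $\sol$, and $P[f]=\Im\int\bar f\nabla f$ for the momentum. A pair $(q,s)$ is admissible if $2/q+3/s=3/2$ and $2\le q\le\infty$. Let $S=L^\infty_t\dot H^{1/2}_x\cap L^2_t\dot W^{1/2,6}_x$. Boosts do not act on $\dot H^{1/2}$, so here, as in \cite{B}, constants and smallness thresholds may depend on an upper bound for the momentum.

\begin{theorem}[Main result]\label{main}
For every $\epsilon>0$ there is a $C^\infty$ submanifold $\mc N\subset\dot H^{1/2}$ of codimension one, with $\sol\subset\mc N\subset\{d<\epsilon\}$, such that the solution with data $\psi_0\in\mc N$ exists on some interval $(t_0,\infty)$, $t_0<0$. With $d=d(\psi_0)$, the following hold.
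\begin{enumerate}
\item[1.] For $t\ge0$, $\psi=w_\pi+r$. Rescale so that $\alpha(0)=1$. Then $\alpha(t)$ and $v(t)$ stay within $O(d^2)$ of their initial values and converge. For every admissible pair with $q>2$,
\begin{equation}\label{bounds}
\|r\|_{L^q_t\dot W^{1/2,s}_x}+\|\dot\pi\|_{L^{q/2}_t}^{1/2}\les_q d .
\end{equation}
At the endpoint $(q,s)=(2,6)$, the left side is at most a constant times
\begin{enumerate}
\item[(a)] $d\log(2+|P[\psi_0]|^{-1})$, if $|P[\psi_0]|>Cd^2$;
\item[(b)] $d\log(2+\|r(0)\|_2/d)$, if $\psi_0\in L^2$;
\item[(c)] $d$, if $\psi_0$ is even.
\end{enumerate}
\item[2.] For every $\rho>0$, the functions $\psi,r,w_\pi\in e^{\rho t}S$ and $\dot\pi\in e^{\rho t}L^1_t$ depend smoothly on $\psi_0\in\mc N$.
\item[3.] There is $r_+$ with $\|r_+\|\les d$ and $\|r(t)-e^{it\Delta}r_+\|\to0$ as $t\to\infty$.
\item[4.] $\psi(t)\in\mc N$ for all $t\ge0$ and for small $t<0$.
\item[5.] $\mc N$ is a centre-stable manifold in the sense of Bates--Jones.
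\item[6.] Every solution with $\sup_{t\ge0}d(\psi(t))$ sufficiently small lies on $\mc N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{notan}
There is no neighborhood of $\phi$ in which $\mc N$ is a real-analytic submanifold of $\dot H^{1/2}$.
\end{theorem}

Theorem \ref{main} corresponds item by item to \cite[Theorem 1.1]{B}. Item 6 is stronger, since it drops the hypothesis that $\psi(t)$ stays at a limited distance from the translates and phase rotations of $\psi(0)$. In three respects we do not prove the printed statement.

\emph{Analyticity.} In \cite{B}, $\mc N$ and the maps in item 2 are asserted to be real-analytic. A hypersurface satisfying item 6 of \cite{B} contains our $\mc N$ near $\phi$, and so coincides with it there. By Theorem \ref{notan}, the assertion is false.

\emph{The endpoint.} In \cite{B}, $\|r\|_S+\|\dot\pi\|_1\les d$ is asserted on all of $\mc N$. Case (a) gives this near each soliton of nonzero velocity. Near solitons at rest we have only (a)--(c), and we neither prove nor disprove the uniform bound. Its proof in \cite{B} uses the inequality $\|fg\|_{\dot W^{1/2,6/5}}\le C_g\|f\|_{\dot W^{1/2,6}}$ for Schwartz $g$, which is false. Indeed, take a Schwartz function $f$ with $f(0)=1$ and $\hat f$ supported in an annulus. Then $J^{-1}\sum_{j=1}^Jf(2^{-j}x)$ tends to $1$ locally uniformly, while its $\dot W^{1/2,6}$ norm is $O(J^{-1/2})$.

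\emph{The phase.} In \eqref{path} the phase is measured at the centre of the soliton. The phase parameter $\Gamma'$ of \cite{B} is measured at the origin, and $\dot\Gamma'+\dot v\cdot y=\dot\Gamma-v\cdot\dot D$. This is the combination that the modulation equations control. We make no claim about $\dot\Gamma'$ alone.

\subsection{Background and history of the problem}
The modulation approach to asymptotic stability goes back to Weinstein \cite{W}, Soffer--Weinstein \cite{SW} and Buslaev--Perelman \cite{BP}. For the unstable equation \eqref{NLS}, Schlag \cite{S} constructed a Lipschitz hypersurface of stable data in $H^1\cap W^{1,1}$. Beceanu obtained one in a weighted space \cite{B1} and then treated $\dot H^{1/2}$ \cite{B}. Nakanishi--Schlag \cite{NS} adapted the method to radial $H^1$ data. These proofs find the radiation and the modulation path together by a fixed point argument. We know of no treatment of $\dot H^{1/2}$ other than Beceanu's.

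Related constructions near families of solitons appear in \cite{NS2,KNS,JLZ,MY}. The main obstacle there is that translating a rough function loses a derivative. It is overcome by a special distance in \cite{NS2} and by bundle coordinates in \cite{JLZ}.

\subsection{Centre-stable manifolds}\label{sec:BJ}
In the variable $e^{-it}\psi-\phi$, the standing wave becomes the equilibrium $0$. Let $U$ be a small neighborhood of $0$. Let $W^u$ be the set of points whose backward orbits stay in $U$ and tend to $0$ exponentially. Following \cite{BJ}, a Lipschitz manifold is \emph{centre-stable} if it is invariant relative to $U$, its spectral projection covers a neighborhood of $0$ in the centre-stable subspace, and it meets $W^u$ only at $0$.

\subsection{Setting and notations}
Function spaces are regarded as real, with $\la f,g\ra=\Re\int f\bar g$. Substituting $\psi=e^{it}(\phi+z)$ gives $\partial_tz=\mc Lz+N(z)$, where $\mc L=\mc L_0+V$ and
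$$
\mc L_0=i(\Delta-1),\qquad Vz=i\phi^2(2z+\bar z),\qquad N(z)=i\phi(2|z|^2+z^2)+i|z|^2z .
$$
The operator $\mc L$ satisfies
\begin{equation}\label{sympl}
\la i\mc Lf,g\ra+\la if,\mc Lg\ra=0 .
\end{equation}
We quote two facts about this time-independent operator.

\emph{The spectrum} \cite{W,S,HL,CHS,LY,MS}. It consists of $\{i\tau:|\tau|\ge1\}$, two simple real eigenvalues $\pm\sigma$ with eigenfunctions $e_\pm$, and $0$. The generalized kernel is spanned by $i\phi$, $\partial_j\phi$, $ix_j\phi$ and $(1+x\cdot\nabla)\phi$, and $\mc L^2$ vanishes on it. These ten functions decay exponentially with all their derivatives. There are no embedded eigenvalues, and $\pm i$ are neither eigenvalues nor resonances.

Denote the Riesz projections by $P_\pm=e_\pm\otimes\ell_\pm$ and $P_0$, and let $P_d=P_0+P_++P_-$, $P_c=1-P_d$. By \eqref{sympl}, $\ell_\pm$ is a multiple of $\la\cdot,ie_\mp\ra$ and $\ker P_0=(i\Ran P_0)^\perp$.

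\emph{Dispersion} (\cite{S}, \cite[Theorems 1 and 2]{ES}). For $2\le s\le\infty$ and $t>0$,
\begin{equation}\label{disp}
\|e^{t\mc L}P_c\|_{L^{s'}\to L^s}\les t^{-3(1/2-1/s)} .
\end{equation}

To avoid commuting $P_c$ with the motion of the soliton, we damp the discrete modes:
$$
W=V-2\sigma P_d,\qquad \mc A=\mc L_0+W,\qquad W_p=\alpha^2g_pWg_p^{-1}.
$$
Then $e^{t\mc A}=e^{t\mc L}P_c+e^{-2\sigma t}e^{t\mc L}P_d$ satisfies \eqref{disp} without any projection.

\subsection{Proof outline}
We start from the set $\mc T$ of data whose solutions stay near $\sol$. With this definition, items 4 and 6 are almost immediate. Modulation is used to estimate one given solution at a time (Proposition \ref{stab}), and this yields items 1 and 3.

There is only one unstable direction, so a connectedness argument produces points of $\mc T$. This is Wa\.zewski's method, applied to unstable solitons in \cite{CMM}.

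We compare two solutions in the original variables, where the flow is smooth and no derivative is lost. The differential of the time-$T$ map is a rank-one operator of size about $e^{\sigma T}$, plus an error $O(T)$. From this, a cone argument as in \cite{BJ} shows that $\mc T$ is a graph. Weighted sequence spaces as in \cite{I,VvG} show that the graph is smooth.

Thus the proof needs no iteration over modulation paths, no Strichartz estimates for the difference of two modulated systems, and no equations for higher variations. The proof of Theorem \ref{notan} is confined to Section \ref{sec:notan} and is not used elsewhere.

\subsection{Linear results}
The next three statements are proved in Section \ref{sec:lin}. The first two concern a $C^1$ path on $[0,T)$, $T\le\infty$, such that
\begin{equation}\label{H}
|\alpha-1|+|v-v(0)|+|\dot\pi|\le\eta_0,\qquad\|\dot\pi\|_{L^{3/2}}\le1 .
\end{equation}
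Here $\eta_0$ is a small constant. No constant depends on $T$.

\begin{theorem}\label{str}
If $\partial_t\zeta=i\Delta\zeta+W_{p(t)}\zeta+F$, then for all admissible pairs
$$
\|\zeta\|_{L^qW^{1/2,s}}\les\|\zeta(0)\|_{H^{1/2}}+\|F\|_{L^{\tilde q'}W^{1/2,\tilde s'}} .
$$
\end{theorem}

This kind of estimate, and the idea of proving it by comparing two Volterra operators, are due to Beceanu \cite{B,B2}; see also \cite{NS}. We state it in inhomogeneous spaces. The low frequencies of $\dot H^{1/2}$ are handled by an explicit corrector, which replaces the false product inequality.

For dyadic $\lambda\le1$, let $u_\lambda$ denote the Littlewood--Paley pieces of a function $u$. Put $c_\lambda(t)=u_\lambda(t,y(t))$ and $c=\sum_{\lambda\le1}c_\lambda$.

\begin{proposition}\label{corr}
Let $u\in C([0,\infty),\dot H^{1/2})$ satisfy
$$
\|u\|_{L^2\dot W^{1/2,6}}+\|(\partial_t-i\Delta)u\|_{L^2L^{3/2}}\le\delta .
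$$
Then
\begin{equation}\label{occ}
\|c_\lambda\|_{L^2}\les\delta,\qquad\|vc_\lambda\|_{L^2}\les\lambda^{1/18}\delta .
\end{equation}
Moreover, there is a function $k$ such that $E=i\Delta k+W_p(u+k)-\partial_tk$ and $k$ satisfy
$$
\|E\|_{L^2W^{1/2,6/5}}+\|k\|_{L^qW^{1,s}}\les_q\delta\quad(q>2),\qquad\|k\|_{L^2W^{1,6}}\les\delta+\|c\|_{L^2}.
$$
If $T=\infty$, then $k(t)\to0$ in $H^1$.
\end{proposition}

One cannot bound $\|c\|_{L^2}$ through $L^2_tL^\infty_x$, because that Strichartz estimate fails for $\dot H^{1/2}$ data \cite{GLNY}. This is the source of the cases (a)--(c).

Call an operator \emph{localized} if it is bounded from $\la x\ra^mL^2$ to $\la x\ra^{-m}L^2$ for all $m$. The last statement is a form of an observation of Buslaev--Perelman \cite{BP}. It lets us use conservation of mass even when the mass is infinite.

\begin{lemma}\label{form}
There is an operator $Q$ such that $Q$, $\nabla Q$ and $Q\nabla$ are localized and
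$$
\la Q\mc Lz,z\ra+\la Qz,\mc Lz\ra=2\la Vz,z\ra\qquad\text{for all }z\in H^2 .
$$
\end{lemma}

\section{The Nonlinear Result}

\subsection{Notations and preliminary results}
Let $Y=L^3_t\dot W^{1/2,18/5}_x\subset L^3_tL^9_x$. H\"older's inequality and the fractional Leibniz rule give
\begin{equation}\label{prod}
\begin{gathered}
\|fgh\|_{L^1\dot H^{1/2}}\les\|f\|_Y\|g\|_Y\|h\|_Y,\qquad
\|fgh\|_{L^1L^2}\les\|f\|_Y\|g\|_Y\|h\|_{L^3L^{18/5}},\\
\|w_pfg\|_{L^{3/2}W^{1/2,18/13}}\les\|f\|_Y\|g\|_Y\quad\text{if }\alpha\sim1,\ |v|\les1 .
\end{gathered}
\end{equation}

\emph{Solution} always means a strong solution in $C_t\dot H^{1/2}\cap Y_{\rm loc}$, and $\Phi_t$ denotes the flow. We use the standard local theory \cite{CW}, which follows from \eqref{prod} and the free Strichartz estimates \cite{KT}. A solution continues as long as its $Y$ norm is finite. It conserves momentum, and it stays in $L^2$ or $H^2$ if it starts there. Small solutions are global, scatter, and satisfy $\|u-e^{it\Delta}u(0)\|_S\les\|e^{it\Delta}u(0)\|_Y^3$. On a compact time interval, the map from data to solutions in $S$ is smooth on a ball around each $\psi(0)$. The radius of the ball and the bounds on the derivatives depend only on $\|\psi\|_Y$.

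\begin{lemma}[Modulation]\label{mod}
A solution with $d(\psi(t))$ small has a unique decomposition
$$
\psi=g_p(\phi+z)=w_p+r,\qquad P_0z=0,\qquad\|r\|\les d(\psi),
$$
with $\gamma$ taken modulo $2\pi$. Both $p$ and $\dot\pi$ are smooth functions of $\psi(t)$. While $1/2\le\alpha\le2$, their derivatives are bounded and
\begin{equation}\label{modeq}
|\dot\pi|\les\nu^2,\qquad\dot a_\pm=\pm\sigma\alpha^2a_\pm+O(\nu^2).
\end{equation}
Here $a_\pm=\ell_\pm z$ and $\nu=\|\la x\ra^{-4}z\|_3\les\min(\|r\|,\|r\|_9)$.
\end{lemma}

\begin{proof}
After scaling, translation and phase rotation, a nearest soliton is $e^{iv_0\cdot x}\phi$. Its momentum is $\|\phi\|_2^2v_0$ and its norm is $O(\la v_0\ra^{1/2})$, so $|v_0|$ is bounded in terms of $|P[\psi]|$.

The map $(p,\psi)\mapsto P_0(g_p^{-1}\psi-\phi)$ is smooth, because it pairs $\psi$ with Schwartz functions. At $\psi=w_p$ its $p$-derivative is an isomorphism onto $\Ran P_0$, so the implicit function theorem applies. Distant values of $p$ do not compete: $p\mapsto w_p$ is injective, and $w_p\rightharpoonup0$ in $L^3$ as $p$ leaves compact sets.

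Pairings of $\psi(t)$ with Schwartz functions are $C^1$ in $t$, hence so is $p(t)$. Substitution in \eqref{NLS} gives
\begin{equation}\label{zeq}
\begin{gathered}
\partial_tz=\alpha^2(\mc Lz+N(z))-\mathfrak m(\phi+z),\\
\mathfrak m=\frac{\dot\alpha}{\alpha}(1+x\cdot\nabla)+\frac{i\dot v\cdot x}{\alpha}-\alpha\dot D\cdot\nabla+i(\dot\Gamma-v\cdot\dot D).
\end{gathered}
\end{equation}
Applying $P_0$ yields $\mathfrak m\phi+P_0\mathfrak mz=\alpha^2P_0N(z)$. Since $\|\mathfrak m\phi\|_2\sim|\dot\pi|$ and $\nu$ is small, this determines $\dot\pi$ smoothly and gives $|\dot\pi|\les\nu^2$. Applying $\ell_\pm$ gives the equations for $a_\pm$.
\end{proof}

\begin{lemma}[Conservation laws]\label{cons}
In the same setting, let $\mu=\alpha^{-1}(\|\phi\|_2^2+\la Qz,z\ra)$. While $1/2\le\alpha\le2$,
$$
P[\psi]=\|\phi\|_2^2\,v/\alpha+P[r],\qquad|\mu(t_2)-\mu(t_1)|\les\int_{t_1}^{t_2}\|r\|_9^3\,dt .
$$
\end{lemma}

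\begin{proof}
By continuous dependence we may assume $\psi\in C_tH^2$. The condition $P_0z=0$ removes the cross terms from the momentum and the mass. This gives the first identity and shows that $\alpha^{-1}\|\phi\|_2^2+\|r\|_2^2$ is constant. The equation for $r$ is
\begin{equation}\label{req}
\partial_tr=i\Delta r+\alpha^2g_pVz-g_p\mathfrak m\phi+i(2w_p|r|^2+\bar w_pr^2)+i|r|^2r .
\end{equation}
The first and last terms on the right do not change the mass. Hence
$$
\partial_t\|r\|_2^2=2\alpha\la Vz,z\ra+O(\|r\|_9^3).
$$
By \eqref{zeq} and Lemma \ref{form}, the derivative of $\alpha^{-1}\la Qz,z\ra$ has the same form. Indeed, in $\la x\ra^mL^2$ with $m$ large, $z$ is $O(\min(1,\|r\|_9))$ and $N(z)$ is $O(\|r\|_9^2+\|r\|_9^3)$. Also $|\dot\pi|\les\|r\|_9^2$, and $Q$ absorbs the derivative and the weight in $\mathfrak m$. Subtracting the two identities proves the claim.
\end{proof}

\subsection{Stability}

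\begin{proposition}\label{stab}
There is $\eta_1>0$ with the following property. Let $\psi$ be a solution on $[0,T]$ with $d(\psi(t))\le\eta_1$ and $\alpha(0)=1$. Put
$$
\delta=\|e^{it\Delta}r(0)\|_{(Y\cap L^2\dot W^{1/2,6})[0,\infty)}+|a_+(T)| .
$$
Then, on $[0,T]$,
\begin{gather}
\|r\|_Y+\|\dot\pi\|_{L^{3/2}}^{1/2}+\|a_+\|_{L^\infty}\les\delta,\label{st1}\\
\|r(t)\|+\big(|\alpha(t)-1|+|v(t)-v(0)|\big)^{1/2}\les\|r(0)\|+|a_+(T)| .\label{st2}
\end{gather}
For a solution on $[0,\infty)$, the same holds without the terms $a_+(T)$.
\end{proposition}

\begin{proof}
Let $A=\|r\|_{Y[0,T]}$. The right sides of \eqref{st1} and \eqref{st2} are $O(\eta_1)$ for every $T$. By continuity in $T$, we may therefore assume $A+\sup|\alpha-1|\le\eta_1^{1/2}$. Then \eqref{H} follows from \eqref{modeq} and conservation of momentum.

We have $a_-(0)=\la r(0),f\ra=\int_0^1\la e^{it\Delta}r(0),e^{it\Delta}f\ra\,dt$ for a Schwartz function $f$, so $|a_-(0)|\les\delta$. In \eqref{modeq}, integrate $a_-$ forward from $0$ and $a_+$ backward from $T$. Young's inequality gives
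\begin{equation}\label{ode}
\|\dot\pi\|_{L^{3/2}}\les A^2,\qquad\|a_\pm\|_{L^{3/2}\cap L^\infty}\les\delta+A^2 .
\end{equation}

Let $u$ be the small solution of \eqref{NLS} with $u(0)=r(0)$. Its norm in $Y\cap L^2\dot W^{1/2,6}$ is $O(\delta)$, and
$$
\||u|^2u\|_{L^2L^{3/2}}\le\|u\|_{L^3L^9}^{3/2}\|u\|_{L^\infty L^3}^{3/2}\les\delta .
$$
Take $k$ and $E$ from Proposition \ref{corr}, and write
$$
r=u+k+\zeta .
$$
By \eqref{req}, $\zeta(0)=-k(0)$ and
\begin{equation}\label{zeta}
\partial_t\zeta=i\Delta\zeta+W_p\zeta+E+G+i(|r|^2r-|u|^2u),
\end{equation}
where
$$
G=2\sigma\alpha^2g_p(a_+e_++a_-e_-)-g_p\mathfrak m\phi+i(2w_p|r|^2+\bar w_pr^2).
$$

Let $A'$ be the norm of $r-u$ in $L^\infty H^{1/2}\cap L^3W^{1/2,18/5}$ on $[0,T]$. It is finite by \eqref{req} and the free Strichartz estimates, since $r(0)=u(0)$ and $r,u\in L^4L^6$. By \eqref{prod} and \eqref{ode},
$$
\|G\|_{L^{3/2}W^{1/2,18/13}}\les\delta+A^2,\qquad\||r|^2r-|u|^2u\|_{L^1H^{1/2}}\les(A+\delta)^2A' .
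$$
Theorem \ref{str} now gives $A'\les\delta+A^2+(A+\delta)^2A'$. Since $A\les\delta+A'$ and $A,\delta$ are small, we conclude that $A+A'\les\delta$.

This proves \eqref{st1} and the bound for $\|r(t)\|$. Lemma \ref{cons} then bounds $\alpha$ and $v$. On $[0,\infty)$, \eqref{ode} shows that $a_+\in L^{3/2}$. We let $T\to\infty$ along a sequence on which $a_+(T)\to0$.
\end{proof}

\subsection{Scattering}

\begin{corollary}\label{scat}
Items 1 and 3 of Theorem \ref{main} hold for every solution with $\sup_{t\ge0}d(\psi(t))\le\eta_1$.
\end{corollary}

\begin{proof}
We keep the notation of the last proof, where now $\delta\les d$. The functions $u$ and $\zeta$ are $O(d)$ in every admissible $L^q\dot W^{1/2,s}$, and so is $k$ for $q>2$. For $s<6$, Sobolev embedding gives $\nu\les\|r\|_{\dot W^{1/2,s}}$. This proves \eqref{bounds}.

The small solution $u$ scatters, and $k(t)\to0$. In \eqref{zeta}, all terms after $i\Delta\zeta$ lie in dual Strichartz spaces, so $\zeta$ scatters too. This is item 3. It implies $\|r(t)\|_3\to0$ and $P[r(t)]\to P[r_+]$. By Lemma \ref{cons}, $\alpha$ and $v$ converge.

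For the endpoint, let $u_{\le1}=\sum_{\lambda\le1}u_\lambda$. Both $\|\nabla u_{\le1}\|_\infty$ and $\|u-u_{\le1}\|_6$ are $O(\|u\|_{\dot W^{1/2,6}})$. Therefore $\nu\les|c|+\|u\|_{\dot W^{1/2,6}}+\|k+\zeta\|_6$, and
$$
\|r\|_{L^2\dot W^{1/2,6}}+\|\dot\pi\|_{L^1}^{1/2}\les d+\|c\|_{L^2}.
$$

In case (a), Lemma \ref{cons} gives $|v(t)|\gtrsim|P[\psi_0]|$. By \eqref{occ}, $\|c_\lambda\|_2\les d\min(1,\lambda^{1/18}/|P[\psi_0]|)$, and we sum over $\lambda$.

In case (b), \eqref{prod} gives $\|u\|_{L^2L^6}\les\|r(0)\|_2$. Hence $\|c_\lambda\|_2\les\min(d,\lambda^{1/2}\|r(0)\|_2)$, and we sum again.

In case (c), $y=0$ by the uniqueness in Lemma \ref{mod}. Polar coordinates in frequency and Plancherel's theorem in $t$ give $\|(e^{it\Delta}f)(0)\|_{L^2_t}\les\|f\|$. Since $|u|^2u$ is $O(d^3)$ in $L^1\dot H^{1/2}$, Duhamel's formula yields $\|c\|_2\les d$.
\end{proof}

\subsection{The trapped set is a graph}
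Choose a positive continuous function $\eta\le\epsilon$ such that $\eta(K)$ is less than the threshold $\eta_1$ for momentum at most $K$. Define
$$
\mc U=\{f:d(f)<\eta(|P[f]|)\},\qquad\mc T=\{\psi_0:\Phi_t\psi_0\in\mc U\text{ for all }t\ge0\}.
$$
Both sets are invariant under scaling, translations and phase rotations. It therefore suffices to work near $w_*=e^{iv_*\cdot x}\phi$. All radii below are uniform for bounded $v_*$.

Let $e_p=g_pe_+$ and $\ell_p=\ell_+g_p^{-1}$. Write $e_*,\ell_*$ for their values at $w_*$, and let $\Pi=1-e_*\otimes\ell_*$. The centre-stable subspace at $w_*$ is $X^{cs}=\ker\ell_*$.

Take two nearby points $\psi=w_p+r$ and $\psi'=w_{p'}+r'$. We have $|p'-p|\les\|\psi'-\psi\|$, and $\ell_p$ annihilates the tangent space of $\sol$ at $w_p$. Hence
\begin{equation}\label{aplus}
\ell_p(\psi'-\psi)=a_+'-a_++O\big((\|r\|+\|\psi'-\psi\|)\|\psi'-\psi\|\big).
\end{equation}

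\begin{lemma}[Existence]\label{exist}
For every small $\xi\in X^{cs}$ there is $h=O(\|\xi\|^2)$ such that $w_*+\xi+he_*\in\mc T$.
\end{lemma}

\begin{proof}
Let $b=\|\xi\|>0$ and $|h|\le2b$. By \eqref{aplus}, $a_+(0)=h+O(b^2)$. As long as $|a_+|\le3b$, Proposition \ref{stab} and continuity show that the solution exists, stays in $\mc U$, and satisfies $\|r\|+|\alpha-1|\les b$. During this time
$$
\dot a_+=\sigma\alpha^2a_++O(b^2).
$$
Let $H_\pm$ be the set of $h$ for which $\pm a_+>b$ at some time before $|a_+|$ reaches $3b$. These sets are open in $[-2b,2b]$, and $\pm2b\in H_\pm$. They are disjoint, because $|a_+|$ increases while it lies in $[b,3b]$.

Some $h$ therefore belongs to neither set. For this $h$ we have $|a_+|\le b$ for all time, so the data lie in $\mc T$. Integrating the equation for $a_+$ from infinity gives $a_+(0)=O(b^2)$.
\end{proof}

Fix a small $b_0$, and consider solutions starting in $\mc T\cap B(w_*,b_0)$. By \eqref{st2}, they satisfy $|\alpha-1|+|v-v_*|+\|r\|\les b_0$ for all $t\ge0$. Call such a solution \emph{$\varepsilon$-quiet} if
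$$
\|r\|_Y+\|\dot\pi\|_{L^{3/2}}+\|a_+\|_{L^\infty}\le\varepsilon .
$$
Given a time step $T\ge1$, let $\psi_n,p_n,e_n,\ell_n$ be the values at time $nT$. Put $\Lambda_n=e^{\sigma\alpha(nT)^2T}\ge e^{\sigma T/2}$. Let $M\ge1$ be a uniform bound for the norms of $e_n$ and $\ell_n$. The constants $b_0$, $M$, and $C_0$, $C_1$ below do not depend on $T$.

\begin{lemma}[The time-$T$ map]\label{rank}
If $\varepsilon$ and $\kappa$ are small, depending on $T$, then for every $\varepsilon$-quiet solution
$$
\|D\Phi_T(f)-\Lambda_n\,e_{n+1}\otimes\ell_n\|_{\dot H^{1/2}\to\dot H^{1/2}}\le C_0T\qquad\text{whenever }\|f-\psi_n\|\le\kappa .
$$
\end{lemma}

\begin{proof}
Let $w_{\tilde p(t)}$ be the exact soliton solution with $\tilde p(0)=p_n$. The flow linearized around it is $g_{\tilde p(t)}e^{\alpha^2t\mc L}g_{p_n}^{-1}$. The difference $e^{\tau\mc L}-e^{\sigma\tau}P_+-e^{\tau\mc A}$ is $P_d$ followed by a matrix of size $O(1+\tau)$ on $\Ran P_d$.

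The term $e^{\tau\mc A}$ produces the flow of the equation in Theorem \ref{str} along $\tilde p$. For data $f_0$, subtract $e^{it\Delta}f_0$ and use $\|W_pe^{it\Delta}f_0\|_{H^{1/2}}\les\|f_0\|$. This shows that the flow is $O(T)$ on $\dot H^{1/2}$. Thus
$$
D\Phi_T(w_{p_n})=\Lambda_n\,e_{\tilde p(T)}\otimes\ell_n+O(T).
$$
Finally, $|\tilde p(T)-p_{n+1}|\les_T\varepsilon$ and $\|\Phi_tf-w_{\tilde p(t)}\|_{Y[0,T]}\les_T\varepsilon+\kappa$. By \eqref{prod}, the linearized flow is a Lipschitz function of the underlying solution on bounded subsets of $Y[0,T]$. The lemma follows.
\end{proof}

\begin{lemma}[Comparison]\label{comp}
Let $\beta=C_1T$, with $C_1$ and then $T$ large. Let $\kappa$ and then $\varepsilon$ be small, depending on $T$. If $\psi,\psi'$ are $\varepsilon$-quiet and $\varphi_n=\psi_n'-\psi_n$ satisfies $\|\varphi_0\|\le\kappa$, then
$$
\|\varphi_n\|\les_T\beta^n\|\Pi\varphi_0\|\qquad\text{for all }n\ge0 .
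$$
\end{lemma}

\begin{proof}
Let $\bar n\le\infty$ be the first index with $\|\varphi_{\bar n}\|>\kappa$. For $n<\bar n$, Lemma \ref{rank} gives
\begin{equation}\label{step}
\|\varphi_{n+1}-\Lambda_n\ell_n(\varphi_n)e_{n+1}\|\le C_0T\|\varphi_n\| .
\end{equation}
Call a step $n<\bar n$ \emph{fast} if $\|\varphi_{n+1}\|>\beta\|\varphi_n\|$. After a fast step, $\varphi_{n+1}$ is parallel to $e_{n+1}$ up to a relative error $C_0/C_1$. Therefore
\begin{equation}\label{cone}
|\ell_{n+1}\varphi_{n+1}|\ge\|\varphi_{n+1}\|/(2M).
\end{equation}
Since $e^{\sigma T/2}\gg T$, \eqref{step} and \eqref{cone} show that the next step is also fast, provided $n+1<\bar n$.

A single fast step thus forces $\bar n<\infty$, with $\kappa<\|\varphi_{\bar n}\|\les_T\kappa$ and with \eqref{cone} valid at the index $\bar n$. But \eqref{aplus} gives
$$
|\ell_{\bar n}\varphi_{\bar n}|\le2\varepsilon+C(b_0+\|\varphi_{\bar n}\|)\|\varphi_{\bar n}\| .
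$$
This contradicts \eqref{cone} when $b_0$, $\kappa$ and $\varepsilon/\kappa$ are small.

Hence no step is fast, and $\|\varphi_n\|\le\beta^n\|\varphi_0\|$ for $n\le\bar n$. For $n>\bar n$ we use $\|\varphi_n\|\les1\le\kappa^{-1}\|\varphi_{\bar n}\|$.

Since step $0$ is not fast, \eqref{step} gives $|\ell_0\varphi_0|\les Te^{-\sigma T/2}\|\varphi_0\|$. Together with $\ell_0-\ell_*=O(b_0)$, this yields $\|\varphi_0\|\le2\|\Pi\varphi_0\|$.
\end{proof}

Apply this lemma with one fixed $T$. By \eqref{st1}, all points of $\mc T$ close enough to $w_*$ are $\varepsilon$-quiet. So Lemmas \ref{exist} and \ref{comp} show that, within some ball $B(w_*,b_1)$,
\begin{equation}\label{graph}
\mc T=\{w_*+\xi+h(\xi)e_*\},\qquad h\text{ Lipschitz},\qquad|h(\xi)|\les\|\xi\|^2,
\end{equation}
where $\xi$ ranges over a neighborhood of $0$ in $X^{cs}$.

\subsection{Invariance and smoothness}
Since $\mc U$ is open, we have the following for $\psi_0\in\mc T$ and $t\ge0$:
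\begin{equation}\label{inv}
\text{the local diffeomorphism $\Phi_t$ maps $\mc T$ near $\psi_0$ onto $\mc T$ near $\Phi_t\psi_0$.}
\end{equation}
We also use a converse of Taylor's theorem; compare \cite{AR}.

\begin{lemma}\label{taylor}
Let $F$ map an open subset of a Banach space into a Banach space. Suppose that for each $a$ there is a continuous polynomial $F_a$ of degree at most $m$ with $\|F(b)-F_a(b)\|\le C\|b-a\|^{m+1}$ for all $a,b$. Then $F\in C^m$.
\end{lemma}

\begin{proof}
For $b$ near $a$, the polynomial $F_b-F_a$ is $O(\|b-a\|^{m+1})$ on $B(b,\|b-a\|)$. Hence $D^jF_b(b)=D^jF_a(b)+O(\|b-a\|^{m+1-j})$. So $b\mapsto D^jF_b(b)$ is continuous for $j\le m$, and for $j<m$ its derivative at $a$ is $D^{j+1}F_a(a)$.
\end{proof}

By \eqref{st2}, there is $b_2>0$ such that orbits starting in $\mc T\cap B(w_*,b_2)$ stay in $B(w_*,b_1/2)$, up to translation and phase.

\begin{proposition}\label{smooth}
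The set $\mc T\cap B(w_*,b_2)$ is a $C^\infty$ hypersurface, and item 2 of Theorem \ref{main} holds on it.
\end{proposition}

\begin{proof}
Fix a point $\psi^0$ of this set, an integer $m\ge1$ and $\rho>0$. Choose $T$ so large that $2\beta^{m+1}\le e^{\min(\rho,\sigma)T/2}$, and take the corresponding $\kappa$ and $\varepsilon$.

\emph{Reduction to quiet solutions.} The radiation of the solution starting at $\psi^0$ scatters. So the norm of $e^{it\Delta}r(t_1)$ in $(Y\cap L^2\dot W^{1/2,6})[0,\infty)$ tends to $0$ as $t_1\to\infty$. This norm is continuous on $\dot H^{1/2}$. By \eqref{st1}, for large $t_1$ all points of $\mc T$ near $\Phi_{t_1}\psi^0$ are $\varepsilon$-quiet, after a translation and phase rotation. By \eqref{inv}, it suffices to treat a small piece of the graph \eqref{graph} on which every solution is $\varepsilon$-quiet.

\emph{The linear problem.} Fix a solution $\psi$ on this piece, and let $|\varphi|_\theta=\sup_n\theta^{-n}\|\varphi_n\|$. For $\beta\le\theta\le\beta^{m+1}$, we claim that
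\begin{equation}\label{linseq}
\varphi_{n+1}=D\Phi_T(\psi_n)\varphi_n+f_n,\qquad\Pi\varphi_0=\xi
\end{equation}
has a unique solution with $|\varphi|_\theta<\infty$, and that $|\varphi|_\theta\les\|\xi\|+\theta^{-1}|f|_\theta$.

First replace $D\Phi_T(\psi_n)$ by $\Lambda_ne_{n+1}\otimes\ell_n$. Applying $\ell_{n+1}$ gives a scalar recursion. As $\Lambda_n\ge2\theta$, its only solution of size $O(\theta^n)$ is
$$
\ell_n\varphi_n=-\sum_{j\ge n}(\Lambda_n\cdots\Lambda_j)^{-1}\ell_{j+1}f_j,\qquad|\Lambda_n\ell_n\varphi_n|\le2M\theta^n|f|_\theta .
$$
This determines every $\varphi_{n+1}$. It also determines $\varphi_0$, because $\ell_0e_*$ is close to $1$. The claimed bound holds with a constant independent of $T$. By Lemma \ref{rank}, the omitted part of $D\Phi_T$ is a perturbation of relative size $O(C_0T/\theta)=O(C_0/C_1)$. A Neumann series proves the claim.

\emph{Taylor expansion.} Let $\psi'$ be another solution on the piece. Put $\varphi_n=\psi'_n-\psi_n$, $\xi=\Pi\varphi_0$ and $x_n=\beta^n\|\xi\|$. Then $\varphi$ solves \eqref{linseq}, and for $1\le j\le m$
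\begin{equation}\label{tay}
f_n=\sum_{i=2}^j\frac1{i!}D^i\Phi_T(\psi_n)(\varphi_n,\dots,\varphi_n)+O(\|\varphi_n\|^{j+1}).
\end{equation}
The constants may now depend on $T$, but not on $n$, $\psi$ or $\psi'$. For $\|\varphi_n\|\le\kappa$ this is Taylor's formula. For $\|\varphi_n\|>\kappa$ it holds because every term is bounded.

We prove by induction on $j\le m$ that
\begin{equation}\label{expan}
\varphi_n=\sum_{i=1}^j\varphi_n^{(i)}(\xi)+O(x_n^{j+1}),\qquad\varphi_n^{(i)}(\xi)=O(x_n^i),
\end{equation}
where $\varphi_n^{(i)}$ is a homogeneous polynomial of degree $i$ that does not depend on $\psi'$. The case $j=0$ is Lemma \ref{comp}.

Insert the expansion of order $j-1$ into \eqref{tay}. This writes $f_n$ as a sum of homogeneous polynomials of degree $i$ and size $O(x_n^i)$, $2\le i\le j$, plus $O(x_n^{j+1})$. (When $x_n\ge1$ the remainder bound is automatic, since $f_n=O(1)$.) Solve \eqref{linseq} separately for the datum $\xi$ with $\theta=\beta$, for each polynomial with $\theta=\beta^i$, and for the remainder with $\theta=\beta^{j+1}$. By uniqueness these solutions add up to $\varphi$. This proves \eqref{expan}.

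At $n=0$, \eqref{expan} and Lemma \ref{taylor} show that $h\in C^m$. The restrictions of $\psi,r,w_\pi,\dot\pi$ to $[nT,(n+1)T]$ are smooth functions of $\psi_n$, with values and derivatives bounded uniformly in $n$. By the same substitution, they have expansions with remainder $O(x_n^{m+1})$. Since $\sum_ne^{-\rho nT}\beta^{n(m+1)}<\infty$, these expansions hold in the weighted spaces of item 2. Lemma \ref{taylor} applies again, and $m$ was arbitrary.
\end{proof}

\subsection{The centre-stable manifold}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mc U_1$ be the union of the balls $B(w_*,b_2)$ and their images under scaling, translation and phase rotation. Define
$$
\mc N=\bigcup_{t\ge0}\Phi_t(\mc T\cap\mc U_1).
$$
By \eqref{inv} and Proposition \ref{smooth}, $\mc N$ is relatively open in $\mc T$, is a smooth hypersurface, and satisfies item 2. Items 1 and 3 are Corollary \ref{scat}. Item 6 holds because such a solution starts in $\mc T\cap\mc U_1$.

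Forward invariance is built into the definition. For small $t<0$ the solution exists and remains in $\mc U$. It is therefore in $\mc T$, and in $\mc N$ by relative openness. This is item 4.

For item 5, take $w_*=\phi$. Item 4 and \eqref{graph} give the first two conditions of Section \ref{sec:BJ}. Suppose that $\psi(0)\in\mc N$ and $\psi(0)-\phi\in W^u$, where $\phi+U\subset\mc U$. Then $\psi(t)\in\mc T$ for every $t\le0$. By \eqref{st2}, $d(\psi(0))\les d(\psi(t))\to0$ as $t\to-\infty$. So $\psi$ is a soliton, and $e^{-it}\psi(t)\to\phi$ forces $\psi=e^{it}\phi$.
\end{proof}

\subsection{Failure of analyticity}\label{sec:notan}
Analyticity under boosts would force the second fundamental form of $\mc N$ to decay exponentially off the diagonal, as in the argument of Combes--Thomas \cite{CT}. We show that a resonance between two complex plane waves rules this out.

\begin{proof}[Proof of Theorem \ref{notan}]
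Let $\mathfrak q$ be the symmetric bilinear form with $\mathfrak q(z,z)=\ell_+\big(i\phi(2|z|^2+z^2)\big)$. Define a bounded form on $L^2$ by
$$
B(f,f')=\int_0^\infty e^{-\sigma t}\,\mathfrak q(e^{t\mc L}P_cf,e^{t\mc L}P_cf')\,dt .
$$
For $f,f'\in C_c^\infty$, integration by parts in $t$ gives
\begin{equation}\label{homol}
\begin{aligned}
&\sigma B(f,f')-B(\mc L_0f,f')-B(f,\mc L_0f')\\
&\qquad=\mathfrak q(P_cf,P_cf')+B(Vf,f')+B(f,Vf').
\end{aligned}
\end{equation}

\emph{Step 1: $B$ is the second fundamental form.} Let $g_v$ denote multiplication by $e^{iv\cdot x}$, and let $h_v$ be the function in \eqref{graph} at $w_*=g_v\phi$. For $f\in C_c^\infty$, write $h_v(sg_vP_cf)=h_2s^2+O(s^3)$. We claim that $h_2=-B(f,f)$.

By Galilean invariance, the corresponding solution is $g_v(\phi+z(t))$ up to translation and phase, where $\partial_tz=\mc Lz+N(z)$. For fixed $t$ we have $z(t)=se^{t\mc L}P_cf+O(s^2)$ in $H^1$, and therefore
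$$
\ell_+z(t)=s^2e^{\sigma t}\Big(h_2+\int_0^te^{-\sigma\tau}\mathfrak q(e^{\tau\mc L}P_cf,e^{\tau\mc L}P_cf)\,d\tau\Big)+O(s^3).
$$
Since $g_v(\phi+z(t))\in\mc T$, \eqref{graph} gives $|\ell_+z(t)|\les\|z(t)\|_{H^{1/2}}^2$. By Theorem \ref{str}, $e^{t\mc L}P_cf$ is bounded in $H^{1/2}$. Divide by $s^2$, let $s\to0$, and then let $t\to\infty$. The claim follows.

\emph{Step 2: exponential decay.} Suppose that $\mc N=\{F=0\}$ near $\phi$, with $F$ real-analytic and $DF\ne0$. Differentiating twice along the graph, we get $B(f,f')=B_v(g_vf,g_vf')$ for small $v$, where
$$
B_v(f,f')=\frac{D^2F(g_v\phi)(P_vf,P_vf')}{2\,DF(g_v\phi)\,g_ve_+},\qquad P_v=1-g_vP_dg_v^{-1}.
$$
The eigenfunctions decay exponentially, so $v\mapsto B_v$ is analytic with values in the bounded forms on $\dot H^{1/2}$.

Complexify by replacing $(f,\bar f)$ with an arbitrary pair of functions. Then $g_v=e^{iv\cdot x\sigma_3}$ and $\mc L_0=i(\Delta-1)\sigma_3$, where $\sigma_3=\mathrm{diag}(1,-1)$. For $f,f'\in C_c^\infty$, the identity $B(f,f')=B_v(g_vf,g_vf')$ continues to small imaginary $v$. Thus, for some $a_0>0$,
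\begin{equation}\label{CT}
|B(f,f')|\les\|e^{a\cdot x\sigma_3}f\|\,\|e^{a\cdot x\sigma_3}f'\|,\qquad a\in\R^3,\ |a|\le a_0 .
\end{equation}
Decrease $a_0$ so that $\phi$, the functions in $\Ran P_d$, and their derivatives are $O(e^{-2a_0|x|})$.

\emph{Step 3: wave packets.} Fix a unit vector $\omega$, and let $\tau\ge1$. A \emph{packet at} $j\in\mathbb Z^3$ is a pair with one nonzero component, of the form $e^{\pm i\tau\omega\cdot x}\chi(x-j)$. Here $\chi$ ranges over a bounded subset of $C_c^\infty$ that does not depend on $j$ or $\tau$. For packets $f,f'$ at $j,j'$, optimizing $a$ in \eqref{CT} gives
\begin{equation}\label{pk1}
|B(f,f')|\les\tau e^{-a_0|j\mp j'|},
\end{equation}
with the minus sign if they occupy different components and the plus sign otherwise. We also have
\begin{equation}\label{pk2}
|B(f,f')|\les\min(\tau^{-1},C_\tau\la j\ra^{-8}).
\end{equation}

To see this, let $[f]^2=\int_0^\infty e^{-\sigma t}\|\la x\ra^{-8}e^{t\mc L_0}f\|_2^2\,dt$. We have $e^{t\mc L}P_c=P_ce^{t\mc A}$ and
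$$
e^{t\mc A}=e^{t\mc L_0}+\int_0^te^{(t-t')\mc A}We^{t'\mc L_0}\,dt' .
$$
Since $e^{t\mc A}$ is bounded on $L^2$, Young's inequality gives $|B(f,f')|\les[f][f']$. For a packet at $j$, Galilean invariance of the free flow gives
$$
[f]^2\les\int_0^\infty e^{-\sigma t}\la t\ra^{16}\la j\pm2t\tau\omega\ra^{-16}\,dt\les\min(\tau^{-1},C_\tau\la j\ra^{-16}).
$$
This proves \eqref{pk2}.

\emph{Step 4: the resonance.} Fix $\xi\in\R^3$ with $|\xi|\ge4\sigma/a_0$, and take $\omega\perp\xi$. Put
$$
b=\frac{\sigma\xi}{2|\xi|^2},\qquad\xi_\pm=\tau\omega\pm\frac\xi2+ib,\qquad Z=(e^{i\xi_+\cdot x},0),\qquad Z'=(0,e^{-i\xi_-\cdot x}).
$$
Then $|b|\le a_0/8$. Both $Z$ and $Z'$ are generalized eigenfunctions of $\mc L_0$, and their eigenvalues add up to $-i(\xi_+\cdot\xi_+-\xi_-\cdot\xi_-)=\sigma$.

Apply \eqref{homol} to $f=\vartheta_RZ$ and $f'=\vartheta_RZ'$, where $\vartheta_R=\vartheta(\cdot/R)$ and $\vartheta\in C_c^\infty$ equals $1$ near $0$. A partition of unity splits $f$ and $f'$ into packets with amplitudes $e^{-b\cdot j}$ and $e^{b\cdot j'}$.

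On the left side of \eqref{homol}, only the commutators $[\mc L_0,\vartheta_R]$ survive. By the geometric mean of \eqref{pk1} and \eqref{pk2}, this side is at most
$$
C_\tau R^{-1}\sum_{j,j'}\la j\ra^{-4}e^{(|b|-a_0/2)|j-j'|},
$$
which tends to $0$ as $R\to\infty$. On the right side, combine \eqref{pk1} and \eqref{pk2} with exponents $1/3$ and $2/3$. Uniformly in $R$,
$$
|B(Vf,f')|\les\tau^{-1/3}\sum_{j,j'}e^{-2a_0|j|+|b||j'|}\,e^{-a_0(|j'|-|j|)/3}\les\tau^{-1/3},
$$
and likewise for $B(f,Vf')$. Letting $R\to\infty$, we obtain $|\mathfrak q(P_cZ,P_cZ')|\les\tau^{-1/3}$.

As $\tau\to\infty$, $P_dZ$ and $P_dZ'$ tend to $0$ by the Riemann--Lebesgue lemma. On the other hand, $\mathfrak q(Z,Z')$ is a fixed nonzero multiple of
$$
\int e^{i\xi\cdot x}\phi\,\Re e_-\,dx,
$$
which does not depend on $\tau$. So this integral vanishes for all large $\xi$. It is real-analytic in $\xi$, hence $\Re e_-=0$. But $\mc L$ maps purely imaginary functions to real ones, which contradicts $\mc Le_-=-\sigma e_-$.
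\end{proof}

\section{Linear estimates}\label{sec:lin}

\subsection{Strichartz estimates with a moving potential}

\begin{proof}[Proof of Theorem \ref{str}]
We first prove the estimate with no derivatives. A Galilean transformation preserves these norms, so we may assume $v(0)=0$. Let $U(t)f=e^{i\gamma(t)}f(\cdot-y(t))$, $\chi=\la x\ra^{-2}$, and
$$
f(t)=\chi U(t)^{-1}\zeta(t),\qquad\tilde W(t)=\chi^{-1}U(t)^{-1}W_{p(t)}U(t)\chi^{-1}.
$$
As $\eta_0\to0$, $\tilde W(t)$ tends to $\tilde W_0=\chi^{-1}W\chi^{-1}$ in $L^2$ operator norm, uniformly in $t$.

Let $\zeta_0$ be the solution with the same data and source, but without the potential. Duhamel's formula reads $f=\chi U^{-1}\zeta_0+\mc Kf$. Here $\mc K$ is the Volterra operator with kernel
$$
\mc K(t,t')=\chi U(t)^{-1}U(t')e^{i(t-t')\Delta}\chi\,\tilde W(t').
$$
Compare it with the operator $\mc K_0$ whose kernel is $\chi e^{(t-t')\mc L_0}\chi\tilde W_0$. Both kernels have norm $O(\la t-t'\ra^{-3/2})$, because $\chi\in L^2\cap L^\infty$.

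Fix $\tau=t-t'>0$. The operator in front of $\tilde W(t')$ has integral kernel
$$
(4\pi i\tau)^{-3/2}\chi(x)\chi(x')\,e^{i(\gamma(t')-\gamma(t))}\,e^{i|x-x'+y(t)-y(t')|^2/4\tau}.
$$
By \eqref{H}, $|y(t)-y(t')|+|\gamma(t)-\gamma(t')-\tau|\les\eta_0\tau$. As $\eta_0\to0$, this operator therefore tends to $\chi e^{\tau\mc L_0}\chi$ in Hilbert--Schmidt norm, uniformly in $t'$ and in the path. Dominated convergence in $\tau$ and Young's inequality show that $\mc K-\mc K_0\to0$ in norm on $L^2_{t,x}$.

By Duhamel's formula for $\mc A=\mc L_0+W$, the inverse of $1-\mc K_0$ is the identity plus the Volterra operator with kernel $\chi e^{(t-t')\mc A}\chi\tilde W_0$. This inverse is bounded by \eqref{disp}. So for small $\eta_0$, the operator $1-\mc K$ has a uniformly bounded inverse, and
$$
\|W_p\zeta\|_{L^2L^{6/5}}\les\|f\|_{L^2_{t,x}}\les\|\zeta_0\|_{L^2L^6}.
$$
The free Strichartz estimates now give the result with no derivatives.

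Each $\partial_j\zeta$ solves the same equation with source $\partial_jF+[\partial_j,W_p]\zeta$, and the commutator maps $L^6$ to $L^{6/5}$. This gives the result with one derivative. Interpolation completes the proof.
\end{proof}

\subsection{Low frequencies}

\begin{proof}[Proof of Proposition \ref{corr}]
\emph{Step 1: values along the path.} By Bernstein's inequality,
$$
\|u_\lambda\|_{L^2L^6}+\lambda^{-2}\|\partial_tu_\lambda\|_{L^2L^6}\les\lambda^{-1/2}\delta .
$$
Divide $[0,\infty)$ into intervals $I$ of length $\lambda^{-2}$, and let $M_I(x)=\sup_{t\in I}|u_\lambda(t,x)|$. Since $M_I\le\int_I(\lambda^2|u_\lambda|+|\partial_tu_\lambda|)\,dt$, we have $\sum_I\|M_I\|_6^2\les\lambda\delta^2$. Another use of Bernstein's inequality gives
\begin{equation}\label{cl}
\|c_\lambda\|_{L^2}\les\delta,\qquad\|c_\lambda\|_{L^\infty}+\|\dot c_\lambda\|_{L^2}+\|\nabla u_\lambda\|_{L^2L^\infty}\les\lambda\delta,
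\end{equation}
and $c_\lambda(t)\to0$ if $T=\infty$.

To prove the second bound in \eqref{occ}, put $\xi=\lambda(y(t)-x)$. Frequency localization gives $|c_\lambda|^2\les\int\lambda^3\la\xi\ra^{-4}|u_\lambda|^2\,dx$. Restricting time integrals to $[0,T)$, we obtain
$$
\int_I|v|^2|c_\lambda|^2\,dt\les\|G_I\|_{3/2}\|M_I\|_6^2,\qquad G_I(x)=\int_I|v|^2\lambda^3\la\xi\ra^{-4}\,dt .
$$
Clearly $\|G_I\|_1\les\lambda^{-2}$. Since $\dot y=2v+\dot D$,
$$
\frac{d}{dt}\frac{v\cdot\xi}{\la\xi\ra}\ge2\lambda|v|^2\la\xi\ra^{-3}-C|\dot\pi| .
$$
By \eqref{H}, $\int_I|\dot\pi|\le\lambda^{-2/3}$. Integrating over $I$ gives $\|G_I\|_\infty\les\lambda^{4/3}$, and hence $\|G_I\|_{3/2}\les\lambda^{-8/9}$. Summing over $I$ proves \eqref{occ}.

\emph{Step 2: the response to a constant.} For $a\in\C$ define
$$
K[a]=\int_0^\infty e^{t\mc A}W(e^{it}a)\,dt .
$$
The integral converges in $L^2+L^{12}$ by \eqref{disp}. It is real-linear in $a$, so $K[a]=aK_1+\bar aK_2$. Integrating the $t$-derivative of the integrand gives $\mc AK[a]+K[ia]=-Wa$, that is,
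$$
ia\Delta K_1+i\bar a(\Delta-2)K_2=-W(a+K[a]).
$$
By elliptic regularity the right side is a Schwartz function. Thus $K_2$ is Schwartz, and $K_1$ is the Newtonian potential of a Schwartz function. In particular $|\nabla^jK_1|+|\nabla^jK_2|\les\la x\ra^{-1-j}$.

Let $p^0=(\alpha,0,y,\gamma)$ and
$$
K_p[a]=aK_1(\alpha(x-y))+\bar ae^{2i\gamma}K_2(\alpha(x-y)).
$$
After scaling, translation and phase rotation, the equation for $K$ becomes
\begin{equation}\label{Keq}
\alpha^2\partial_\gamma K_p[a]=i\Delta K_p[a]+W_{p^0}(a+K_p[a]).
\end{equation}

\emph{Step 3: the corrector.} Let $R=\lambda^{-1/36}$ and $\vartheta_R=\vartheta((x-y)/R)$, where $\vartheta\in C_c^\infty$ equals $1$ near $0$. Define
$$
k_\lambda=\vartheta_RK_p[c_\lambda],\qquad k=\sum_{\lambda\le1}k_\lambda .
$$
We have $\|k_\lambda\|_{H^1}\les R^{1/2}|c_\lambda|$, and $\|k_\lambda\|_{W^{1,s}}\les|c_\lambda|$ for $s>3$. By \eqref{cl}, $\|c_\lambda\|_{L^q}\les\lambda^{1-2/q}\delta$. This gives the bounds on $k$ for $q=\infty$ and for $2<q\le3$, and the others follow by interpolation. Dominated convergence gives $k(t)\to0$ in $H^1$. The endpoint bound follows from
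$$
\|k-K_p[c]\|_{W^{1,6}}\les\sum_\lambda R^{-1/2}|c_\lambda| .
$$

It remains to estimate $E$. The high-frequency part $W_p(u-\sum_{\lambda\le1}u_\lambda)$ is $O(\delta)$ in $L^2W^{1/2,6/5}$, because $W_p$ maps $W^{1/2,6}$ to $W^{1/2,6/5}$. By \eqref{Keq}, the contribution of frequency $\lambda$ is
\begin{align*}
E_\lambda={}&i[\Delta,\vartheta_R]K_p[c_\lambda]+\big\{W_p(u_\lambda+k_\lambda)-\vartheta_RW_{p^0}(c_\lambda+K_p[c_\lambda])\big\}\\
&-(\partial_t-\alpha^2\partial_\gamma)k_\lambda .
\end{align*}
In $W^{1,6/5}$, these three terms are bounded by constant multiples of
$$
R^{-1/2}|c_\lambda|,\qquad\|\nabla u_\lambda\|_\infty+(|v|+R^{-1})|c_\lambda|,\qquad R^{3/2}\big(|\dot c_\lambda|+(|v|+|\dot\pi|)|c_\lambda|\big).
$$
For the first, the commutator is $O(R^{-3}|c_\lambda|)$ and is supported where $|x-y|\sim R$. For the second, $W_p$ is localized at $y$ and differs from $W_{p^0}$ by $O(|v|)$. For the third, $\dot\alpha$, $\dot y$ and $\dot\gamma-\alpha^2$ are $O(|v|+|\dot\pi|)$, and $\|\la x\ra^{-1}\|_{L^{6/5}(|x|\les R)}\les R^{3/2}$.

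By \eqref{H}, \eqref{occ} and \eqref{cl},
$$
\|E_\lambda\|_{L^2W^{1,6/5}}\les(R^{-1/2}+R^{3/2}\lambda^{1/18})\,\delta\les\lambda^{1/72}\delta,
$$
which is summable over dyadic $\lambda\le1$.
\end{proof}

\subsection{A localized quadratic form}

\begin{proof}[Proof of Lemma \ref{form}]
For real $s$, let $R_0(s)=(s-\mc L_0)^{-1}$ and $R(s)=(s-\mc L|_{\Ran P_c})^{-1}P_c$. The spectrum of $\mc L$ on $\Ran P_c$ misses the real axis, and $V$ is bounded. So $R(s)$ is uniformly bounded on $L^2$. Two uses of the resolvent identity give
$$
R=R_0P_c+R_0V(P_c+RV)R_0 .
$$
The factor $V(P_c+RV)$ is localized, uniformly in $s$. The convolution kernel of $R_0(s)$ is $-ie^{-\sqrt{1-is}\,|x|}/(4\pi|x|)$. Hence, on each polynomially weighted $L^2$ space, $R_0=O(\la s\ra^{-1})$ and $\nabla R_0=O(\la s\ra^{-1/2})$. It follows that
$$
Q=P_d-\frac i\pi\int_{\R}R_0V(P_c+RV)R_0\,ds
$$
is localized, and so are $\nabla Q$ and $Q\nabla$.

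By the Fourier transform, $\frac i\pi\int_{-n}^nR_0\,ds\to1$ strongly on $L^2$. Therefore $\frac i\pi\int_{-n}^nR\,ds\to1-Q$ strongly. Since $R(s)$ commutes with $\mc L$, \eqref{sympl} gives $\la iR\mc Lz,z\ra+\la iRz,\mc Lz\ra=0$. Integrating in $s$, we obtain
$$
\la Q\mc Lz,z\ra+\la Qz,\mc Lz\ra=2\la\mc Lz,z\ra=2\la Vz,z\ra,
$$
as claimed.
\end{proof}

\end{document}
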